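# Gradient Variance of Parameterized Quantum Circuits with Multi-Qubit Gates at Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barren plateaus limit the training of parameterized quantum circuits. For circuits of random $s$-qubit Pauli rotations and fixed CZ gates, formulas for the gradient variance have been proposed for one layer and for very large depth. We determine the variance at every depth $l$ and for every Pauli observable, up to constant factors in the exponent and without a design assumption. On $n$-qubit lattices of dimension at least two, the exponent is $\min\{n,\sum_{t<l}N_t\}$, where $N_t$ is the number of balls of radius $t$ needed to cover the observable. The same law holds for the second moment of the loss with Haar-random two-qubit gates. On a chain we prove a different law, whose constants do not depend on the gate size. These results give necessary and sufficient conditions for inverse-polynomial gradients, and they show that observables of equal weight but different shape can differ in trainability.

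***Introduction.—*** A randomly initialized parameterized quantum circuit (PQC) can be trained only if its gradients are large enough to measure. In deep circuits they are exponentially small in the number of qubits, a phenomenon called the barren plateau [1]. Circuits used in practice have intermediate depth, so one needs to know how depth, gate size and observable together set the size of the gradient.

Most finite-depth results assume that the gates form local 2-designs. Cerezo *et al.* [2] separated local from global costs in shallow chains, and Refs. [3,4] gave lower bounds from light cones and from paths through the circuit. Napp [5] obtained matching exponents for spatially local observables on a chain. For other geometries, his upper bound on a local observable becomes nontrivial only at depth of order $n$, and he expected it to be weak. Two-dimensional brickwork circuits were recently shown to form approximate 2-designs at logarithmic depth [6]. This gives decay with depth, but a design error does not depend on the observable. Without any design assumption, Letcher *et al.* [7] bounded the variance by averages over Clifford circuits that can be sampled numerically.

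Yao and Hasegawa [8] studied random $s$-qubit Pauli rotations with fixed entangling gates. They gave a product formula for one layer. For large depth they proposed a variance proportional to $(9/32)^n sN_{\rm eff}/(nl)$, where $N_{\rm eff}$ counts the effective parameters. Their formulas do not cover intermediate depths. To our knowledge, matching bounds for general Pauli observables above one dimension are not known even for Haar-random gates.

In this Letter we prove such bounds at all depths. They take the form $\frac{sN_{\rm eff}}{nl}e^{-\Theta(\Phi)}$ with an explicit geometric exponent $\Phi$. We also evaluate the single-layer variance exactly and correct the base $9/32$ of the deep limit to $1/2$.

***Preliminaries.—*** The $n=ms$ qubits are the vertices of a connected graph, which is divided into $m$ connected *blocks* of $s$ qubits. Two blocks are adjacent if an edge joins them. Both the qubit graph and the block graph have degree at most $\Delta$. Distances refer to the block graph unless stated otherwise.

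Let $W$ be the product of CZ gates over all edges of the qubit graph. The circuit is

$$
U=U_1WU_2W\cdots WU_l,\qquad U_t=\bigotimes_v e^{-i\theta_{tv}P_{tv}/2}. \tag{1}
$$

All angles and generators are independent. Each $\theta_{tv}$ is uniform on $[0,2\pi)$, and each $P_{tv}$ is a uniform nonidentity Pauli operator on block $v$. The input is any pure state $|\phi\rangle=\bigotimes_v|\phi_v\rangle$. The loss is $\mathcal L=\langle\phi|U^\dagger OU|\phi\rangle$ for a nonidentity Pauli string $O$. A further $W$ just before the measurement can be absorbed into $O$.

| Symbol | Meaning |
|---|---|
| $S$ | set of blocks on which $O$ is not the identity |
| $N_t(S)$ | least number of balls of radius $t$ that cover $S$ |
| $F$ | second moment $\mathrm E[\mathcal L^2]$ |
| $V_k$ | $\mathrm{Var}[\partial_k\mathcal L]$ for the parameter $k=(t,v)$ |
| $N_{\rm eff}$ | number of parameters with $V_k>0$ |
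| $\bar V$ | $\frac{s}{nl}\sum_kV_k$, the variance for a randomly chosen parameter |

We consider two geometries. In a *chain*, the qubit graph is a path. In a *lattice*, there are constants $\alpha>1$, $\beta$ and $\kappa$ such that every ball of blocks satisfies

$$
\min\{m,(r+1)^\alpha/\kappa\}\le|\mathrm{Ball}(v,r)|\le\kappa(r+1)^\beta. \tag{2}
$$

This includes square and cubic grids with open or periodic boundaries.

Pauli strings are taken modulo phases and multiplied in additive notation. We set $\omega(P,Q)=1$ if $P$ and $Q$ anticommute and $\omega(P,Q)=0$ otherwise. A block is *occupied* in $Q$ if $Q_v$ is not the identity, and $|Q|$ is the number of occupied blocks. Conjugation by $W$ is a linear involution on strings, also written $W$. Finally, put

$$
g_v(q)=\langle\phi_v|q|\phi_v\rangle^2,\qquad g(Q)=\prod_vg_v(Q_v).
$$

***Results.—*** We begin with the standard reduction of second moments to a Markov chain on Pauli strings [7,9]. A rotation fixes a string $Q$ that commutes with its generator $P$. Otherwise we call the gate *active*, and it maps $Q$ to $\cos\theta\,Q+i\sin\theta\,PQ$.

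Expanding every gate writes $\mathcal L$ as a sum over paths of strings. At the first gate where two paths separate, one carries a cosine and the other a sine. Distinct paths are therefore orthogonal under the angle average. Differentiation in $\theta_k$ preserves this orthogonality and removes the paths on which $k$ is inactive. Periodicity gives $\mathrm E[\partial_k\mathcal L]=0$.

After averaging over generators, an occupied block *jumps* to a uniform anticommuting Pauli operator with probability

$$
p=\frac1{4(1-4^{-s})}\in\Big[\frac14,\frac13\Big],
$$

and otherwise stays unchanged. Its gate is active with probability $2p$. An empty block stays empty. Call this symmetric transition matrix $K_v$, and put $K=\prod_vK_v$ and $T=WK$.

Let $Q_t$ be the string after $t$ steps of $T$ from $Q_0=O$. Let $Q_*=WQ_l$ be the string just after the last rotation layer. Then

$$
F=\mathrm E[g(Q_*)],\qquad V_k=\mathrm E[\mathbf 1_{k\text{ active}}\;g(Q_*)]. \tag{3}
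$$

We say that a family of circuits *has exponent* $\Phi$ if there are constants $c,C>0$ such that $F$ and $\max_kV_k$ both lie in $[e^{-C\Phi},e^{-c\Phi}]$ and

$$
\frac{sN_{\rm eff}}{nl}\,e^{-C\Phi}\le\bar V\le\frac{sN_{\rm eff}}{nl}\,e^{-c\Phi}. \tag{4}
$$

**Theorem 1 (lattices).** For all $n$, $l$, $O$ and $|\phi\rangle$, the circuit on a lattice has exponent

$$
\Phi=\min\Big\{n,\ \sum_{t=0}^{l-1}N_t(S)\Big\}. \tag{5}
$$

The constants depend only on $s,\Delta,\alpha,\beta,\kappa$.

**Theorem 2 (chains, all gate sizes).** Let $\tilde O$ be the string $O$ conjugated $l-1$ times by $W$, and put $\mu=\sum_v\min\{s,-\log_2g_v(\tilde O_v)\}$. For all $n$, $l$, $s$, $O$ and $|\phi\rangle$, the circuit on a chain has exponent

$$
\Phi=\min\big\{n,\ l\,N_{\lfloor l/s\rfloor}(S)+\mu\big\}. \tag{6}
$$

The constants are absolute.

The term $\mu$ measures the mismatch between observable and input. It vanishes when $O$ is a product of $Z$'s and the input is $|0\rangle^{\otimes n}$. Allowing the identity as a generator sets $p=1/4$ and changes neither theorem.

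**Theorem 3 (Haar-random gates).** Take a lattice with $s=1$ and $n\ge2$, and divide its edges into $d$ matchings. Run through the matchings $l$ times, placing an independent Haar-random two-qubit gate on each edge. Then $F=e^{-\Theta(\Phi)}$ with $\Phi$ as in Eq. (5). The constants may also depend on $d$.

The proofs are in the End Matter.

***Analysis of Single-Layer PQCs.—*** Purity of $|\phi_v\rangle$ gives

$$
\sum_{q'}g_v(q')=2^s,\qquad \sum_{q'}(-1)^{\omega(q,q')}g_v(q')=2^sg_v(q).
$$

The Pauli operators that anticommute with $q$ thus carry total weight $2^{s-1}(1-g_v(q))$. One rotation applied to a nonidentity $q$ turns $g_v$, on average, into

$$
\Gamma_v(q)=(1-p)g_v(q)+p2^{-s}(1-g_v(q)),\qquad \tfrac14\max\{g_v(q),2^{-s}\}\le\Gamma_v(q)\le\tfrac34. \tag{7}
$$

For $l=1$ the effective parameters are those on $S$, and Eq. (3) gives exactly

$$
V_{(1,v)}=p\big[g_v(O_v)+2^{-s}(1-g_v(O_v))\big]\prod_{u\in S\setminus\{v\}}\Gamma_u(O_u). \tag{8}
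$$

For $s=1$, full support and $g_v(O_v)=1/2$, this is the expression $\frac14(\frac5{12})^{n-1}$ of Ref. [8].

At any depth, Eq. (7) applies to the layer next to the input. Since $|Q_*|=|Q_{l-1}|$, it yields

$$
\mathrm E[g(Q_*)\mid Q_{l-1}]\ge2^{-(s+2)|Q_{l-1}|}\ge8^{-n},\qquad \mathrm E\big[g(Q_*)\mathbf 1_{|Q_*|\ge w}\big]\le(3/4)^w. \tag{9}
$$

The variance is therefore governed by the rare paths that end in strings of small weight.

***Analysis of Deep-Layer PQCs.—*** We control these paths with an inequality of Nash type [10]. Write $\|\psi\|^2=\sum_Q\psi(Q)^2$, and call a set of blocks occupied if it contains an occupied block.

**Lemma 1.** There is $\gamma>0$, depending only on $\Delta$, with the following property. Let $\Lambda_1,\Lambda_2,\dots$ be connected sets of blocks at mutual distance at least 5, each containing at least $b\ge3$ qubits. Let $\psi\ge0$ have total mass at most 1, and suppose that every string in its support occupies at least $N$ of these sets. Then

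$$
\|T^2\psi\|^2\le e^{-\gamma N}\|\psi\|^2+e^{-\gamma bN}. \tag{10}
$$

At time $t$, the string must still occupy about $N_t(S)$ separate regions of radius of order $t$. By Lemma 1, each region reduces the norm by a constant factor per step, until the last term of Eq. (10) takes over. This produces the sum in Eq. (5). The symmetry of the transition matrix then converts the norm bound into a bound on the total probability of small weight.

The matching lower bound comes from a path in which the occupied sites merge along a tree, one length scale at a time. Thin paths appear in the lower bounds of Ref. [4], and Nahum *et al.* [11] argued heuristically that they dominate two-point correlators above one dimension.

By Theorems 1 and 2, some parameter has inverse-polynomial gradient variance if and only if $\Phi=O(\log n)$. For the square lattice with $s=1$, the following table lists orders of magnitude.

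| Support of $O$ | $N_t(S)$ | $\sum_{t<l}N_t(S)$ | Largest such $w$ at $l\asymp\log n$ |
|---|---|---|---|
| square of $w$ qubits | $1+w/(t+1)^2$ | $l+w$ | $\log n$ |
| straight segment of $w$ qubits | $1+w/(t+1)$ | $l+w\log(l+1)$ | $\log n/\log\log n$ |
| $w$ qubits more than $2l$ apart | $w$ | $wl$ | $1$ |

In particular, a single-qubit observable has exponent $\min\{n,l\}$ in every dimension $D$, although its light cone grows as $l^D$. A segment pays an extra logarithm compared with a square of the same weight.

Theorem 2 shows when the gate size matters. With input $|0\rangle^{\otimes n}$, the observable $Z_1$ has exponent $\min\{n,l\}$ for every $s$, whereas

$$
O=Z^{\otimes n}:\qquad \Phi\asymp n\min\{1,l/s\}. \tag{11}
$$

Large gates thus postpone the decay $e^{-\Theta(n)}$ of this global cost until the depth is of order $s$.

Finally, let $l\to\infty$ on a fixed chain with $n\ge3$. On nonidentity strings, $T^2$ is doubly stochastic, has positive diagonal and is irreducible (Appendix A). It therefore converges to the uniform distribution. Under that distribution a gate is active with probability $4^n/[2(4^n-1)]$, and $g$ has mean $1/(2^n+1)$. Applying Eq. (3) to the gates far from both ends of the circuit gives

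$$
\lim_{l\to\infty}\bar V=\frac{4^n}{2(4^n-1)(2^n+1)}\sim2^{-n-1}. \tag{12}
$$

This is the familiar 2-design value [1]. It confirms the conclusion of Ref. [8] that $s$ is irrelevant at large depth, and it rules out the factor $(9/32)^n$ for this ensemble.

***Conclusion.—*** Covering numbers of the observable determine the gradient variance of these circuits at every depth, up to constant factors in the exponent. We have not optimized those constants, and on lattices they depend on $s$. The two-sided bounds concern the largest and the average variance for a single Pauli string. Upper bounds for sums of strings follow from the triangle inequality. Exact decay rates and graphs of exponential growth remain open.

## End Matter

Positive constants $c,C$ may change from line to line. We use the elementary bound

$$
\sum_{k\le w}x^k/k!\le(ex/w)^w,\qquad 0<w\le x. \tag{13}
$$

***Appendix A.—*** We reduce Theorems 1 and 2 to bounds on $F$ and record two properties of the Markov chain.

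*Reduction to $F$.* Equation (3) gives $V_k\le F$. Let $k=(1,v)$ with $v\in S$. If this gate jumps, it is active. If it does not jump, it is active with probability $p/(1-p)\ge1/3$, independently of the path. Hence $F/3\le\max_kV_k\le F$.

It remains to bound $\sum_kV_k/N_{\rm eff}$ from below. If $l\le n$, then $l\le\Phi$ and $|S|\le3\Phi$, so $N_{\rm eff}\le l|S|(\Delta+1)^l\le e^{C\Phi}$ and $\sum_kV_k\ge F/3$ suffices. If $l>n$, then $\Phi=n$. Each layer has on average at least $1/2$ active gates, so Eq. (9) gives $\sum_kV_k\ge(l-1)8^{-n}/2$, while $N_{\rm eff}\le nl$.

It is therefore enough to show $F=e^{-\Theta(\Phi)}$. Since $F\le3/4$, a bound $F\le Ce^{-c\Phi}$ implies $F\le e^{-c'\Phi}$. The same observation handles bounded $n$. Since $F\ge8^{-n}$, the lower bounds need only treat the second entry of each minimum.

*Markers.* The *X-part* of a string is the set of qubits that carry $X$ or $Y$. The map $W$ preserves the X-part and adds $Z$'s next to it, and $K$ preserves the set of occupied blocks. Thus $Q_t$ lies within distance $t$ of $S$.

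If $W$ empties a block, that block has no X-part and some neighbor has one. Place a marker on an occupied block, and move it to such a neighbor whenever its block is emptied. The marker always sits on an occupied block, which has two consequences.

- **(M1)** Every block of $S$ is within distance $t$ of an occupied block of $Q_t$.
- **(M2)** Between two moves of a marker, its block must jump to an operator with no X-part. At any gate, such a jump has conditional probability at most $p2^{-s}$.

The last bound holds because at most $2^{s-1}$ of the $4^s/2$ possible outcomes of a jump have no X-part.

*Local moves.* Put $\tau_PQ=Q+\omega(P,Q)P$. For any $P$ on a block, a gate realizes $\tau_P$, or the identity, with probability at least $4^{-s}/2$. On an empty block it does so with probability 1. Because $W^2=1$, two layers can realize $\tau_P$ or $W\tau_PW=\tau_{WP}$. Reference [12] cancels pairs of CZ layers in the same way.

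The *parity* of a string is that of its number of nonidentity qubits.

**Lemma 2.** Let $i,j,k$ be a path in the qubit graph. Any nonidentity operator on these three qubits can be changed into any other of the same parity, leaving the rest of the string unchanged. This takes $O(\Delta)$ maps $\tau_P$ and $\tau_{WX_j}$, where each $P$ is a single-qubit operator on $j$ or on a neighbor of $j$.

*Proof.* The single-qubit maps generate all permutations $\sigma$ of $X,Y,Z$ on each qubit, and $\sigma\tau_P\sigma^{-1}=\tau_{\sigma P}$. The support of $WX_j$ consists of $j$ and its neighbors, so we obtain $\tau_P$ for every $P$ with this support. Take two such operators $P,P'$ that differ exactly at $i,j,k$. They anticommute, so $\tau_{P'}\tau_P\tau_{P'}=\tau_{P+P'}$. This gives every map whose generator has support $\{i,j,k\}$. Up to permutations, the identities $\tau_{ZZZ}(XII)=YZZ$ and $\tau_{XZZ}(XXI)=IYZ$ supply all the required changes. ∎

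Sweeping these moves along a chain takes any nonidentity string to $Z_1$ or $Z_1Z_2$. At the end of the chain, $\tau_{WX_1}$ maps $Z_1$ to $Y_1Z_2$. This proves the irreducibility used in Eq. (12).

***Appendix B.—*** We prove Lemma 1. Operators here act on real functions of strings, and constants depend only on $\Delta$.

On one qubit, in the basis $I,X,Y,Z$, define the unit vectors

$$
e_1=(1,0,0,0),\qquad e_2=\tfrac12(1,1,1,1),\qquad e_3=\tfrac12(1,-1,-1,-1).
$$

Their pairwise overlaps are $\pm1/2$. For a set $A$ of at least two qubits, let $G_A$ project onto the span of the three vectors $e_a^{\otimes A}$ and act as the identity elsewhere. Thus $G_A$ averages over three classes of operators on $A$: the identity, the other even operators, and the odd operators. Each of the last two classes has at least $2^{|A|}$ elements. Parity must be kept because the dynamics conserves it when $s=1$ and all degrees are even.

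Let $\pi_A$ be the corresponding projector onto the span of $e_1^{\otimes A}$ and $e_2^{\otimes A}$, defined for every nonempty $A$. On nonidentity operators,

$$
K_v(q,q')=(1-p)\delta_{qq'}+p4^{-s}\big[1-(-1)^{\omega(q,q')}\big].
$$

The full matrix $(-1)^\omega$ has norm $2^s$. Hence $K_v$ fixes the range of $\pi_v$ and has spectrum in $[1/2,7/8]$ on its complement. For every qubit $j$ in block $v$,

$$
0\le K_v\le1,\qquad 1-\pi_j\le1-\pi_v\le8(1-K_v). \tag{14}
$$

Write $\Lambda^+$ for a set together with its neighbors, and put

$$
K_v'=WK_vW,\qquad H_\Lambda=\sum_{v\in\Lambda^+}(2-K_v-K_v').
$$

The operator $K_v'$ acts only on $v$ and its neighbors.

*Step 1: gluing.* Suppose $|A\cap B|=k\ge6$. The Gram matrix of the vectors $e_a^{\otimes A}$ shows that $G_A$ is within $2^{1-k}$ in norm of $\sum_a(e_ae_a^{\mathsf T})^{\otimes A}$. The same holds for $B$ and $A\cup B$. The product of the sums for $A$ and $B$ equals the sum for $A\cup B$ plus six terms of norm $2^{-k}$. Therefore

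$$
\|G_AG_B-G_{A\cup B}\|\le13\cdot2^{-k}<1/4.
$$

Apply the projector inequality $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$ to $G_A-G_{A\cup B}$ and $G_B-G_{A\cup B}$. With $h=1-G_A$ and $h'=1-G_B$, this gives

$$
1-G_{A\cup B}\le\tfrac43(h+h'),\qquad hh'+h'h\ge-\tfrac14(h+h'). \tag{15}
$$

The second inequality follows from the first, since the nonzero spectrum of $h+h'$ is at least $3/4$.

*Step 2: small regions.* Let $J$ be a connected set of between 3 and 320 qubits, with $J^+$ taken in the qubit graph. We claim that

$$
1-G_J\le C\sum_{j\in J^+}\big[(1-\pi_j)+W(1-\pi_j)W\big]. \tag{16}
$$

Only finitely many local graphs occur, so it suffices to show that the kernel of the right side lies in the range of $G_J$. By Lemma 2, a function $f$ in that kernel lies in the range of $G_{\{i,j,k\}}$ for every three-qubit path in $J$.

Now suppose $f$ lies in the ranges of $G_A$ and $G_B$, with $|A\cap B|=2$. The vectors $e_a^{\otimes2}$ are linearly independent, so there is a unique expansion $f=\sum_ae_a^{\otimes(A\cap B)}\otimes f_a$. Each $f_a$ must have the factor $e_a$ on all remaining qubits of $A\cup B$. Thus $f$ lies in the range of $G_{A\cup B}$. Adding the qubits of $J$ one at a time proves Eq. (16).

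It follows that

$$
1-G_\Lambda\le CH_\Lambda \tag{17}
$$

for every connected set $\Lambda$ with at most 64 blocks and at least three qubits. For $s\le5$ this is immediate from Eqs. (14) and (16). For $s\ge6$, use $1-G_v\le1-\pi_v$ on each block. For each edge of a spanning tree of $\Lambda$, apply Eq. (16) to a connected set with six qubits in each of the two blocks. Then glue all these sets by a bounded number of applications of Eq. (15).

*Step 3: large regions.* We extend Eq. (17) to every larger connected $\Lambda$ by the method of Ref. [13]. The vertices of a finite connected graph can be ordered so that consecutive ones are at distance at most 3 [14]. Order $\Lambda$ in this way and cut the list into cells $C_i$ of 6 to 11 blocks. Put $h_i=1-G_{C_i\cup C_{i+1}}$ and $H_0=\sum_ih_i$.

Nonconsecutive $h_i$ commute. Equation (15) therefore gives $H_0^2\ge H_0/2$, and it identifies the kernel of $H_0$ with the range of $G_\Lambda$. Hence $1-G_\Lambda\le2H_0$.

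Each $C_i\cup C_{i+1}$ lies in a connected set $B_i\subseteq\Lambda$ of at most 64 blocks, so $h_i\le1-G_{B_i}\le CH_{B_i}$. A block belongs to only boundedly many sets $B_i^+$. Summing over $i$ proves Eq. (17) in general.

*Step 4: two layers.* We adapt the proof of the detectability lemma in Ref. [15]. Put

$$
T_\Lambda=\prod_{v\in\Lambda^+}K_v'\prod_{v\in\Lambda^+}K_v,
$$

and write its transpose as the product $L_M\cdots L_1$ of these factors. Given $f_0$, define

$$
f_a=L_af_{a-1},\qquad \delta_a^2=\|f_{a-1}\|^2-\|f_a\|^2,\qquad D_a=(1-L_a)^{1/2}.
$$

Since $0\le L_a\le1$, both $\|D_af_a\|$ and $\|f_a-f_{a-1}\|$ are at most $\delta_a$. A later factor $L_{a'}$ cannot increase $\|D_af\|$ if it commutes with $L_a$, and otherwise increases it by at most $\delta_{a'}$. Each factor fails to commute with at most $\Delta+1$ others. Therefore

$$
\langle f_M,H_\Lambda f_M\rangle=\sum_a\|D_af_M\|^2\le(\Delta+2)^2\big(\|f_0\|^2-\|f_M\|^2\big).
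$$

With Eq. (17), this says that $[1+c(1-G_\Lambda)]^{1/2}T_\Lambda^{\mathsf T}$ is a contraction. Its transpose is one as well, so with $\eta=c/(1+c)$,

$$
T_\Lambda^{\mathsf T}T_\Lambda\le1-\eta+\eta G_\Lambda. \tag{18}
$$

*Step 5: many regions.* The operators $T_{\Lambda_i}$ act on disjoint sets. Hence $T^2=K'_{\rm out}(\bigotimes_iT_{\Lambda_i})K_{\rm out}$, where the outer factors collect the remaining $K_v'$ and $K_v$. These factors are contractions, and $\xi=K_{\rm out}\psi$ satisfies the same hypotheses as $\psi$.

Write $\xi=\sum_I\xi_I$ according to the set $I$ of occupied regions, so that $|I|\ge N$. The projectors $G_{\Lambda_i}$ preserve this splitting. Taking the tensor product of Eq. (18) gives

$$
\|T^2\psi\|^2\le\sum_I\mathrm E_{I'}\Big\langle\xi_I,\prod_{i\in I'}G_{\Lambda_i}\,\xi_I\Big\rangle,
$$

where $I'$ contains each element of $I$ independently with probability $\eta$.

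Each inner product is at most $\|\xi_I\|^2$. It is also at most $2^{-b|I'|}\|\xi_I\|_1^2$, because the classes being averaged have at least $2^{b|I'|}$ elements. The Chernoff bound gives $\Pr[|I'|<\eta N/2]\le e^{-\eta N/8}$. Since $\sum_I\|\xi_I\|_1^2\le1$, Eq. (10) follows with $\gamma=\eta/8$. ∎

***Appendix C.—*** We prove Theorem 1. For a nonempty set $Y$ of blocks, put

$$
\Sigma(Y)=\sum_{t<l}N_t(Y),\qquad \Phi(Y)=\min\{m,\Sigma(Y)\}.
$$

As $s$ is fixed, we may take $\Phi=\Phi(S)$. Equation (9) settles the cases $l=1$ and $m\le2$, so assume $l\ge2$ and $m\ge3$.

*Decay of the norm.* Start the chain from any string with support $Y$, and let $\psi_t$ be its distribution at time $t$. For each even $t\le l-2$, choose a maximal subset of $Y$ with mutual distances greater than $2t+8$. Its size $M_t$ is at least $N_{2t+8}(Y)$. Covering numbers are nonincreasing in the radius, and bounded degree gives $N_r\le CN_{r+8}$. Hence

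$$
\sum_tM_t\ge\frac14\sum_{r<l}N_{r+8}(Y)\ge c_1\Phi(Y).
$$

By (M1), the balls of radius $t+2$ around the chosen blocks are all occupied at time $t$. They satisfy the hypotheses of Lemma 1, and each contains at least $b_t=\min\{m,(t+1)^\alpha/\kappa\}$ blocks.

Fix $\delta\in(0,1)$ and call $t$ *good* if $b_tM_t\ge\delta\Phi(Y)$. At any other time $b_t<m$, and so $M_t<\delta\kappa\Phi(Y)(t+1)^{-\alpha}$. Because $\alpha>1$, we can choose $\delta$ so that these times contribute at most $c_1\Phi(Y)/2$ to the sum above.

Apply Lemma 1 at the good times and $\|T\|\le1$ at the others. Since $M_t\ge1$, the additive errors form a geometric series, and

$$
\|\psi_l\|^2\le e^{-\gamma c_1\Phi(Y)/2}+\frac{e^{-\gamma\delta\Phi(Y)}}{1-e^{-\gamma}}. \tag{19}
$$

The transition matrix from $O$ to $Q_*$ is $KWK\cdots WK$, which is symmetric. Each entry is bounded by the norm of its row and by the norm of its column, and hence by their geometric mean. For a string $Q$ with support $Y$, Eq. (19) therefore gives

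$$
\Pr[Q_*=Q]\le Ce^{-c_2\Phi}\big(e^{-c_2m}+e^{-c_2\Sigma(Y)}\big). \tag{20}
$$

*Summing over small strings.* Only sets $Y$ within distance $l$ of $S$ occur. List such a set in any order $y_1,\dots,y_k$. Let $\rho_i$ be the distance from $y_i$ to the earlier points, with $\rho_1=\infty$. The points with $\rho_i>2t$ are pairwise more than $2t$ apart, so there are at most $N_t(Y)$ of them. Summing over $t<l$ gives $\sum_i\min\{l,\rho_i/2\}\le\Sigma(Y)$. Consequently,

$$
\sum_i\operatorname{dist}\big(y_i,\,S\cup\{y_1,\dots,y_{i-1}\}\big)\le2\Sigma(Y). \tag{21}
$$

By Eq. (2), $\sum_ue^{-c_2\operatorname{dist}(u,v)/2}\le\zeta$ for a constant $\zeta$. Summing over $y_k,\dots,y_1$ in turn and dividing by the $k!$ orderings, we obtain

$$
\sum_{|Y|=k}e^{-c_2\Sigma(Y)}\le\frac{[\zeta(|S|+k)]^k}{k!}.
$$

Each $Y$ supports at most $4^{sk}$ strings, and $|S|\le\Phi$. For $0<\epsilon<1$, Eqs. (9), (13) and (20) now give

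$$
F\le(3/4)^{\epsilon\Phi}+Ce^{-c_2\Phi}\Big[e^{-c_2m}(C/\epsilon)^{\epsilon m}+(C/\epsilon)^{\epsilon\Phi}\Big].
$$

Choosing $\epsilon$ with $\epsilon\ln(C/\epsilon)\le c_2/2$ proves the upper bound.

*Lower bound.* By Appendix A and Eq. (9), any allowed path contributes at least $\exp(-C\sum_{t<l}|Q_t|)$ to $F$. We construct one with $\sum_{t<l}|Q_t|\le C\Sigma(S)$, in phases $j=0,1,\dots$.

In phase $j$, take a smallest cover of $S$ by balls of radius $2^j$, and pick one *root* qubit in the central block of each ball. The phase will end with every nonidentity qubit on or next to a root. Each central block is within distance $2^j$ of $S$. By induction, phase $j$ therefore starts with every nonidentity qubit within qubit distance $O(2^j)$ of one of its roots.

Take a shortest-path forest of the qubit graph with these roots. Process its levels $h$ in decreasing order, from $O(2^j)$ down to 2. For each nonidentity qubit at level $h$, apply Lemma 2 to it, its parent and its grandparent. The move clears the qubit and leaves one or two nonidentity factors on the other two, according to parity. It does not increase the number of nonidentity qubits.

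Each move shares a block with only boundedly many other moves, and moves on disjoint sets of blocks can run in parallel. One level therefore takes a bounded number of layers. During these layers the weight exceeds its starting value by at most a constant factor. After padding with idle pairs of layers, phase $j$ lasts exactly $L2^j$ layers for an even constant $L$.

The weight is at most $CN_0(S)$ in phase 0 and at most $CN_{2^{j-1}}(S)$ in phase $j\ge1$. Only phases with $2^{j-1}<l$ begin before time $l$. Finally,

$$
2^jN_{2^{j-1}}(S)\le4\sum_{2^{j-2}<t\le2^{j-1}}N_t(S).
$$

Summing over the phases gives $\sum_{t<l}|Q_t|\le C\Sigma(S)$. ∎

***Appendix D.—*** We prove Theorem 2. All constants are absolute, and we use $\mu\le3s|S|$.

Let $\mathcal Z_v$ be the group generated by $Z$ on the end qubits of block $v$, and let $W_v$ be the part of $W$ inside the block. Between jumps, the content $q$ of the block stays in the class $\{q,W_vq\}+\mathcal Z_v$. These classes have at most eight elements and partition the Pauli operators of the block. Let $\hat g_v(q)$ be the maximum of $g_v$ over the class of $q$, so that $\sum_q\hat g_v(q)\le8\cdot2^s$.

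We attach two kinds of factors to gates.

- The indicator that the block is occupied and does not jump has conditional mean at most $1-p$.
- The indicator of a jump, multiplied by $\hat g_v$ of its outcome, has conditional mean at most $16p2^{-s}$.

By successive conditioning, these bounds multiply over any fixed set of distinct gates. The second factor, taken at the last jump of a block, bounds the final value of $g_v$.

*Case $l<s$.* Here $N_{\lfloor l/s\rfloor}(S)=|S|$. With probability at least $(2/3)^{3l|S|}$, no jump occurs in the first $l-1$ layers. Then $Q_{l-1}=\tilde O$, and Eq. (7) gives

$$
F\ge(2/3)^{3l|S|}\,4^{-3|S|}\,2^{-\mu}.
$$

For the upper bound, let $l_v$ count the times $0\le t<l$ at which the string $W^tO$ occupies $v$. Put $u_v=(3/4)^{l_v}g_v(\tilde O_v)$. We have $l_v\ge l/2$ on $S$, and $u_v=1$ when $l_v=0$.

If none of the blocks $v-1,v,v+1$ ever jumps, block $v$ follows $W^tO$. This alternative contributes a factor at most $u_v$. Otherwise, one of at most $3l$ gates is the last jump of its block, which contributes at most $3l\cdot16p2^{-s}\le16s2^{-s}$. The triples are disjoint when $v$ runs over one residue class modulo 3. For each class, therefore,

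$$
F\le\prod_{v:\,l_v>0}\big(u_v+16s2^{-s}\big).
$$

In this product $u_v\le3/4$. If $s$ exceeds an absolute constant $s_0$, each factor is thus at most $\max\{u_v,2^{-s/2}\}^{1/2}$. Multiplying the bounds for the three classes yields

$$
-\log_2F\ge\frac16\sum_v\min\{s/2,-\log_2u_v\}\ge c\,(l|S|+\mu).
$$

If $s\le s_0$, then $\Phi\le C|S|$, and (M1) gives $|Q_*|\ge|S|/(2l+1)$. Equation (9) then proves the upper bound. This argument also covers $l=s=1$.

*Case $l\ge s$.* Put $r=\lfloor l/s\rfloor$ and $N=N_r(S)$. Since $\mu\le3s(2r+1)N\le9lN$, we may take $\Phi=\min\{n,lN\}$.

For the lower bound, let $A$ be a union of $N$ balls of radius $r$ that covers $S$. At most $2N$ blocks outside $A$ are adjacent to it. With probability at least $(2/3)^{2Nl}$, none of them jumps in the first $l-1$ layers. The X-part then stays inside $A$, so $|Q_{l-1}|\le(2r+3)N$. Equation (9) gives $F\ge(2/3)^{2Nl}2^{-15Nl}$.

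For the upper bound, assume $l\ge2$ and $n\ge3$, and put $R=\lceil2l/s\rceil\le4r$. Choose a maximal subset of $S$ with mutual distances greater than $2R+4$. Its size $N'$ is at least $N/12$. Let $\Lambda_i$ be the balls of radius $R$ around its elements. Each contains at least $b=\min\{n,2l\}$ qubits.

Start a marker at each center, and remove it when it leaves its ball. By (M2), leaving requires at least $R$ jumps of the marked block to operators with no X-part. Let $\nu$ be the total number of such jumps at marked blocks. Since the markers sit on distinct blocks, $\mathrm E[2^{s\nu}]\le(1+p)^{lN'}$. The probability that at least half of the markers are removed is thus at most

$$
(4/3)^{lN'}2^{-sRN'/2}\le(2/3)^{lN'}.
$$

Discard a path if, at some even time, it occupies fewer than $N'/2$ of the sets $\Lambda_i$. The discarded probability is at most $e^{-c\Phi}$, and discarding does not increase the norm. Iterating Lemma 1 shows that the remaining distribution $\psi$ of $Q_*$ satisfies

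$$
\max_Q\psi(Q)\le\Big[e^{-\gamma\lfloor l/2\rfloor N'/2}+Ce^{-\gamma bN'/2}\Big]^{1/2}\le Ce^{-c_3\Phi}. \tag{22}
$$

The string $Q_*$ lies in a fixed set of at most $\min\{m,(2l+2r+1)N\}\le5\Phi$ blocks. Call a block *heavy* if its content is not in $\mathcal Z_v$. Consider the strings with at most $\epsilon\Phi$ occupied blocks and fewer than $h=\lceil\epsilon\Phi/s\rceil$ heavy blocks. An occupied block is either heavy or has one of at most three contents. By Eq. (13), the number of these strings is at most

$$
(20e/\epsilon)^{\epsilon\Phi}\,4^{\epsilon\Phi}.
$$

Fix $\epsilon$ so that this is at most $e^{c_3\Phi/2}$. By Eq. (22), the surviving paths that end in these strings contribute at most $Ce^{-c_3\Phi/2}$ to $F$. By Eq. (9), strings with more occupied blocks contribute at most $(3/4)^{\epsilon\Phi}$.

It remains to treat strings with at least $h$ heavy blocks. A block that is heavy at the end has been occupied ever since its last jump, or throughout if it never jumped. Summing over the times of the last jumps, any $h$ specified blocks contribute at most

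$$
\Big[(1-p)^l+16p2^{-s}\sum_{j\ge0}(1-p)^j\Big]^h\le\big[17(3/4)^s\big]^h.
$$

There are at most $(5es/\epsilon)^h$ choices of the blocks. If $s$ exceeds a constant $s_1(\epsilon)$, the total is at most $(4/5)^{sh}\le(4/5)^{\epsilon\Phi}$. If $s\le s_1$, Eq. (9) bounds the same contribution by $(3/4)^{\epsilon\Phi/s_1}$. Adding all contributions gives $F\le Ce^{-c\Phi}$. ∎

***Appendix E.—*** We prove Theorem 3 by checking the ingredients of Appendix C.

*The chain.* In the second moment, a Haar gate on an edge $e$ replaces a nonidentity Pauli operator by a uniform one [9]. Its transition matrix is the projector $\pi_e$. Let $T$ now be the product of these projectors over one pass through the matchings, so that $F=\mathrm E[g(Q_l)]$.

The law of $Q_l$ is invariant under permuting $X,Y,Z$ on any qubit. Hence $g(Q_l)$ has mean $3^{-|Q_l|}$ given the support, which replaces Eq. (9). A gate that empties one endpoint leaves the other occupied. Markers and the light cone therefore move at most $d$ steps per pass.

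*Lemma 1.* Put $H_\Lambda=\sum_{e\subseteq\Lambda}(1-\pi_e)$. For connected $\Lambda$, a function in its kernel is constant on the nonidentity operators on $\Lambda$ when the rest of the string is fixed. This gives Eq. (17) for at most 64 qubits by finiteness, and Step 3 extends it to all sizes.

Let $T_\Lambda$ be the ordered product of those factors of $T$ that lie inside $\Lambda$ or causally precede a factor inside $\Lambda$. It acts within distance $d$ of $\Lambda$. Each factor fails to commute with at most $2\Delta$ others, so Step 4 gives Eq. (18). For regions more than $2d$ apart, $T=T'\bigotimes_iT_{\Lambda_i}$ with a contraction $T'$. Step 5 then proves Eq. (10) with $T$ in place of $T^2$.

*Upper bound.* At every time $t<l$, use balls of radius $dt+2$ with centers more than $2dt+2d+4$ apart. Monotonicity and bounded degree again give $\sum_tM_t\ge c\Sigma(Y)$, and Eq. (19) follows. The transpose of $T^l$ is the chain with the matchings in reverse order, so it obeys the same bound. This gives Eq. (20). Equation (21) holds with $2d$ in place of 2, and the summation is unchanged.

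*Lower bound.* With probability at least $1/15$, a gate keeps its input. With at least the same probability, it moves a nonidentity input onto one prescribed endpoint. One pass can therefore clear a whole level of the forest into its parents without increasing the weight $w$, with probability at least $15^{-dw}$. The phases of Appendix C then give $F\ge e^{-C\Sigma(S)}$. Together with $F\ge3^{-n}$, this completes the proof. ∎
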